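\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem*{rem*}{Remark}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{On Kosloff's type ${\rm III}_{1}$ Bernoulli shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Kosloff's theorem that the shift on $\{0,1\}^{\bbZ}$ is of type ${\rm III}_{1}$ for a suitable product measure.
\end{abstract}
\maketitle

\subsection{Introduction}

Transformations of type ${\rm III}$ are the conservative non-singular transformations which preserve no equivalent $\sigma$-finite measure. They are subdivided according to their ratio set \cite{AW,Kri}, and type ${\rm III}_{1}$ is the case in which this set is all of $[0,\infty)$.

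Hamachi \cite{Ham} found product measures for which the full shift is of type ${\rm III}$, and Kosloff \cite{K1} found ones for which it is of type ${\rm III}_{1}$.

Later proofs work with the Maharam extension. Kosloff \cite{K2} and Danilenko and Lema\'nczyk \cite{DL} reduce its ergodicity, through Maharam's recurrence theorem and the theory of $K$-automorphisms, to a lemma of Araki and Woods on the tail relation. Vaes and Wahl \cite{VW} give examples defined by explicit formulas. Bj\"orklund, Kosloff and Vaes \cite{BKV} treat arbitrary product measures on $\{0,1\}^{\bbZ}$ by means of the group of finite permutations. These papers prove much more than the theorem of \cite{K1}. In each of them conservativity has to be checked by a separate argument.

Here we compute the ratio set of Kosloff's shift from its definition. The proof has two steps, and each ends with the observation that two events of probability greater than $\frac12$ intersect. The first step (Lemma \ref{lem:connect}) joins any two density points by a power of the shift with a known derivative. It gives conservativity and ergodicity as well, and it takes the place of the Maharam extension and all the ergodic theory mentioned above. The second step (Lemma \ref{lem:couple}) finds two density points for which this derivative is close to a prescribed number. Apart from basic measure theory, the only result quoted in the proof of type ${\rm III}_{1}$ is L\'evy's zero-one law.

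The block form of the measure and the approximation of the derivatives in Lemma \ref{lem:RN} are taken from \cite{K1}, which builds on \cite{Ham}. Comparing the shift with finite changes of coordinates is the idea behind \cite{K2,DL,BKV}. Lemma \ref{lem:couple} is a form of the Araki--Woods lemma \cite[Lemma 9.3]{AW}. Its proof combines the stopped random walk of \cite[Proposition 1.5]{DL} with the classical coupling of Doeblin and Ornstein (see \cite{Lin}).

\subsection{Preliminaries}

Let $T$ be an invertible bimeasurable transformation of a probability space $(X,\cB,P)$. We call $T$ \emph{non-singular} if $P\circ T$ is equivalent to $P$, and then write $(T^{n})'=dP\circ T^{n}/dP$. Such a $T$ is conservative and ergodic provided that
\begin{equation}\label{eq:CE}
P(A)P(B)>0\quad\Longrightarrow\quad P(A\cap T^{-n}B)>0\ \text{ for some }n\ge1.
\end{equation}
Indeed, $B=A$ excludes wandering sets and $B=A^{c}$ excludes non-trivial invariant sets.

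\begin{defn*}
The \emph{ratio set} $R(T)$ consists of the numbers $s\ge0$ such that, whenever $P(A)>0$ and $\epsilon>0$, there is $n\ge1$ with
\[
P\left(A\cap T^{-n}A\cap\left[\,|(T^{n})'-s|<\epsilon\,\right]\right)>0.
\]
A conservative ergodic $T$ is of \emph{type ${\rm III}_{1}$} if $R(T)=[0,\infty)$.
\end{defn*}

The set $R(T)$ is clearly closed. A transformation of type ${\rm III}_{1}$ has no equivalent $\sigma$-finite invariant measure $h\,dP$. For otherwise $(T^{n})'=h/h\circ T^{n}$, and a non-null set of the form $A=[c\le h<2c]$ shows that $3\notin R(T)$.

\subsection{Product measures and the shift}

From now on $\bbX=\{0,1\}^{\bbZ}$, $(Tw)_{k}=w_{k+1}$, and all sets are Borel. The \emph{product measure with biases} $(b_{k})\in\bbR^{\bbZ}$ is $\mu=\prod_{k}\mu_{k}$, where
\[
\mu_{k}(i)=\frac{e^{ib_{k}}}{1+e^{b_{k}}},\qquad i=0,1.
\]

\begin{claim*}
If $\sum_{k}|b_{k}-b_{k-1}|\le\delta<\infty$, then for every set $E$ and every $n\in\bbZ$,
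\begin{equation}\label{eq:almost}
e^{-|n|\delta}\mu(E)\le\mu(T^{n}E)\le e^{|n|\delta}\mu(E).
\end{equation}
\end{claim*}

\begin{proof}
It suffices to treat $n=1$. If $E$ is the cylinder $\{w:w_{k}=c_{k}\text{ for }k\in I\}$, then $\mu(TE)/\mu(E)=\prod_{k\in I}\mu_{k-1}(c_{k})/\mu_{k}(c_{k})$. This lies in $[e^{-\delta},e^{\delta}]$, because $b\mapsto ib-\log(1+e^{b})$ is $1$-Lipschitz for $i=0,1$. The inequalities pass to finite disjoint unions of cylinders, and then to all sets by the monotone class theorem.
\end{proof}

\section{A shift of type ${\rm III}_{1}$}

\subsection{The product measure}

Take real numbers $\lambda_{t}>1$, $t\ge1$, and integers
\[
1=M_{0}<N_{1}\le M_{1}<N_{2}\le M_{2}<\cdots,\qquad n_{t}:=N_{t}-M_{t-1}.
\]
Let $P=\prod_{k}P_{k}$ be the product measure with biases
\[
a_{k}=\begin{cases}
\log\lambda_{t} & \text{if }-N_{t}<k\le-M_{t-1}\text{ for some }t\ge1,\\
0 & \text{otherwise.}
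\end{cases}
\]
Thus $P_{k}(0)=1/(1+\lambda_{t})$ on the $t$-th block, which has length $n_{t}$, and all the other coordinates are fair coins. We assume throughout that
\begin{equation}\label{eq:A}\tag{A}
\lim_{t\to\infty}N_{t}4^{N_{t}}\sum_{u>t}\log\lambda_{u}=0.
\end{equation}
The type will be decided by whether the blocks are long enough for
\begin{equation}\label{eq:B}\tag{B}
\sum_{k}a_{k}^{2}=\sum_{t}n_{t}(\log\lambda_{t})^{2}=\infty.
\end{equation}

\subsection{The inductive choice of the parameters}

Both conditions hold for the recursion
\[
\log\lambda_{t}=5^{-M_{t-1}},\qquad M_{t}=N_{t}=M_{t-1}+25^{M_{t-1}},
\]
since then $\sum_{u>t}\log\lambda_{u}\le2\cdot5^{-N_{t}}$ and $n_{t}(\log\lambda_{t})^{2}=1$.

The measures of \cite{K1} are also of the above form. There a summable positive sequence $(\epsilon_{t})$ is fixed. At stage $t\ge2$ one first picks $\lambda_{t}$ with $M_{t-1}\log\lambda_{t}<\epsilon_{t}$, then a sufficiently large $n_{t}$, and finally $M_{t}=N_{t}(3+8^{N_{t}})$. So for $t\ge2$,
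\[
N_{t}4^{N_{t}}\sum_{u>t}\log\lambda_{u}\le\sum_{u>t}M_{u-1}\log\lambda_{u}\le\sum_{u>t}\epsilon_{u},
\]
and \eqref{eq:A} always holds. Condition \eqref{eq:B} holds as soon as ``sufficiently large'' includes $n_{t}\ge(\log\lambda_{t})^{-2}$.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume \eqref{eq:A}. Then the shift on $(\bbX,P)$ is non-singular, conservative and ergodic. It is of type ${\rm III}_{1}$ if and only if \eqref{eq:B} holds.
\end{thm}

Non-singularity follows from the Claim, as $\sum_{k}|a_{k}-a_{k-1}|\le2\sum_{t}\log\lambda_{t}<\infty$.

For the necessity of \eqref{eq:B}, and only for it, we use Kakutani's theorem \cite{Kak}: product measures $\mu,\nu$ on $\bbX$ whose marginals are bounded away from $0$ and $1$ are equivalent if and only if $\sum_{k}(\mu_{k}(1)-\nu_{k}(1))^{2}<\infty$. We have $|P_{k}(1)-\frac12|\le a_{k}$. So if \eqref{eq:B} fails, $P$ is equivalent to the fair coin measure, which is invariant.

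\begin{rem*}
Condition \eqref{eq:B} is not stated in the arXiv version of \cite{K1}, and it has to be read into the choice of $n_{t}$. The lower bound written there, Property~$*$, amounts to $n_{t}\log\lambda_{t}>8s_{t-1}$, where $s_{t}=\sum_{u\le t}n_{u}\log\lambda_{u}$ and $s_{1}=2$. This alone is not enough. With $\epsilon_{t}=2^{-t}$ and the least such $n_{t}$ we get $s_{t}\le9s_{t-1}+1$, hence $s_{t}\le10^{t}$. Then $n_{t}(\log\lambda_{t})^{2}\le10^{t}/M_{t-1}$, which is summable because $M_{t}\ge8^{M_{t-1}}$ for $t\ge2$. (The last step of the argument there treats a map $T^{\phi}$ as injective, which it need not be.) Theorem \ref{thm:main} gives the conclusion of \cite{K1} for every choice of parameters for which that conclusion is true.
\end{rem*}

\subsection{Radon--Nikodym derivatives}

For $x,y\in\bbX$ write
\[
C_{t}(x)=\{w:\ w_{k}=x_{k}\text{ for }-N_{t}<k\le N_{t}\},\qquad
\Delta_{t}(x,y)=\sum_{-N_{t}<k<0}a_{k}(y_{k}-x_{k}).
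\]
Let $Q_{t}$ be obtained from $P$ by replacing the coins of the first $t$ blocks with fair ones. By the Claim, $Q_{t}$ satisfies \eqref{eq:almost} with
\[
\delta=\delta_{t}:=2\sum_{u>t}\log\lambda_{u}.
\]
The measures $P$ and $Q_{t}$ are equivalent, with density
\[
f_{t}(w)=\frac{dP}{dQ_{t}}(w)=\prod_{-N_{t}<k<0}2P_{k}(w_{k}).
\]
On a cylinder $C=C_{t}(x)$ this density is constant. Therefore
\begin{equation}\label{eq:cond}
Q_{t}(\,\cdot\,|C)=P(\,\cdot\,|C),\qquad\text{and also}\qquad Q_{t}(C)=4^{-N_{t}}.
\end{equation}

\begin{lem}\label{lem:RN}
For all $n,t\ge1$ and almost every $w$,
\[
\left|\log(T^{n})'(w)-\Delta_{t}(w,T^{n}w)\right|\le n\delta_{t}.
\]
\end{lem}

\begin{proof}
By the chain rule,
\[
(T^{n})'(w)=\frac{f_{t}(T^{n}w)}{f_{t}(w)}\cdot\frac{dQ_{t}\circ T^{n}}{dQ_{t}}(w).
\]
The first factor equals $e^{\Delta_{t}(w,T^{n}w)}$, and the second lies in $[e^{-n\delta_{t}},e^{n\delta_{t}}]$ by \eqref{eq:almost}.
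\end{proof}

\subsection{Proof of ergodicity and of type ${\rm III}_{1}$}

Call $x$ a \emph{density point} of $A$ if $P(A|C_{t}(x))\to1$ as $t\to\infty$. The partitions of $\bbX$ into the cylinders $C_{t}(x)$ increase with $t$ and generate the Borel sets. So L\'evy's zero-one law \cite[\S14.2]{Wil} says that $P(A|C_{t}(x))\to1_{A}(x)$ almost everywhere. In particular, the density points of $A$ form a Borel set of measure $P(A)$.

\begin{lem}\label{lem:connect}
Let $x$ be a density point of $A$, let $y$ be a density point of $B$, and let $\epsilon>0$. For every sufficiently large $t$ there is $n\ge1$ such that
\[
P\left(A\cap T^{-n}B\cap\left[\,|\log(T^{n})'-\Delta_{t}(x,y)|<\epsilon\,\right]\right)>0.
\]
\end{lem}

\begin{proof}
Put $L=2N_{t}$, $K=4^{N_{t}}$ and $\eta=KL\delta_{t}$. By \eqref{eq:A}, $\eta\to0$ as $t\to\infty$. Let $C=C_{t}(x)$, $D=C_{t}(y)$ and
\[
U=\bigcup_{i=1}^{K}T^{iL}(A\cap C),\qquad V=\bigcup_{j=1}^{K}T^{-jL}(B\cap D).
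\]
By \eqref{eq:almost} and \eqref{eq:cond}, for $1\le i\le K$,
\[
Q_{t}(T^{iL}C)\ge\frac{e^{-\eta}}{K},\qquad
Q_{t}\left(T^{iL}(C\setminus A)\right)\le\frac{e^{\eta}}{K}\,P(A^{c}|C).
\]
The cylinders $T^{iL}C$ involve disjoint sets of coordinates, so they are independent under $Q_{t}$. A point outside $U$ either misses all of them or lies in some $T^{iL}(C\setminus A)$. Hence
\[
Q_{t}(U^{c})\le\Big(1-\frac{e^{-\eta}}{K}\Big)^{K}+e^{\eta}P(A^{c}|C)\xrightarrow[t\to\infty]{}\frac1e<\frac12.
\]
The same estimate applies to $V$. So for large $t$ we have $Q_{t}(U\cap V)>0$. By non-singularity there is then $n=(i+j)L$, with $1\le i,j\le K$, for which
\[
(A\cap C)\cap T^{-n}(B\cap D)
\]
has positive measure under $Q_{t}$, and so under $P$. Every $w$ in this set satisfies $\Delta_{t}(w,T^{n}w)=\Delta_{t}(x,y)$. Since $n\delta_{t}\le2\eta<\epsilon$ for large $t$, Lemma \ref{lem:RN} finishes the proof.
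\end{proof}

\begin{lem}\label{lem:couple}
Assume \eqref{eq:B}. Let $P(A)>0$, $r\in\bbR$ and $\epsilon>0$. Then there are $x,y\in A$ which differ in finitely many coordinates and satisfy
\[
\Big|\sum_{k}a_{k}(y_{k}-x_{k})-r\Big|<\epsilon.
\]
\end{lem}

\begin{proof}
By \eqref{eq:A}, $a_{k}\to0$. Take a cylinder $C=C_{t}(w)$ around a density point $w$ of $A$, with $t$ so large that $P(A|C)>\frac12$ and $a_{k}<\epsilon$ for all $k\le-N_{t}$. Let $x$ and $z$ be independent random points, each distributed according to the product measure $\nu=P(\,\cdot\,|C)$. Set
\[
\xi_{j}=a_{-j}(z_{-j}-x_{-j}),\qquad S_{m}=\sum_{j=1}^{m}\xi_{j},\qquad
\tau=\inf\{m\ge0:\ |S_{m}|\ge|r|\}.
\]
The $\xi_{j}$ are independent, have mean zero and satisfy $|\xi_{j}|<\epsilon$; they vanish for $j<N_{t}$. For $j\ge N_{t}$ we have $\bbE\xi_{j}^{2}=2P_{-j}(0)P_{-j}(1)a_{-j}^{2}$, so $\sum_{j}\bbE\xi_{j}^{2}=\infty$ by \eqref{eq:B}.

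The event $[\tau\ge j]$ is determined by $\xi_{1},\dots,\xi_{j-1}$. Hence the terms of the sum $S_{\tau\wedge m}=\sum_{j\le m}1_{[\tau\ge j]}\xi_{j}$ are orthogonal, and
\[
(|r|+\epsilon)^{2}\ge\bbE S_{\tau\wedge m}^{2}=\sum_{j\le m}\Pr(\tau\ge j)\,\bbE\xi_{j}^{2}\ge\Pr(\tau=\infty)\sum_{j\le m}\bbE\xi_{j}^{2}.
\]
Letting $m\to\infty$, we see that almost surely $\tau<\infty$, and then $|r|\le|S_{\tau}|<|r|+\epsilon$.

Define $y_{k}=z_{k}$ for $-\tau\le k<0$, and $y_{k}=x_{k}$ for all other $k$. Then $y$ also has law $\nu$. Indeed, $y_{k}=x_{k}$ for $k\ge0$. For $j\ge1$, the pairs $(x_{k},z_{k})_{k>-j}$ determine $(y_{k})_{k>-j}$, and they determine whether $y_{-j}$ is copied from $x$ or from $z$. In either case the conditional law of $y_{-j}$ given these pairs is the marginal $\nu_{-j}$.

Since $\nu(A)>\frac12$, with positive probability both $x$ and $y$ lie in $A$. They differ in at most $\tau$ coordinates, and $\sum_{k}a_{k}(y_{k}-x_{k})=S_{\tau}$. If this sum and $r$ have opposite signs, interchange $x$ and $y$.
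\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Non-singularity and the necessity of \eqref{eq:B} were shown above. Every set of positive measure has a density point, so Lemma \ref{lem:connect} gives \eqref{eq:CE}. Thus $T$ is conservative and ergodic.

Now assume \eqref{eq:B}, and let $P(A)>0$, $r\in\bbR$ and $\epsilon>0$. Apply Lemma \ref{lem:couple} to the set of density points of $A$. It gives density points $x,y$ of $A$ with $|\Delta_{t}(x,y)-r|<\epsilon$ for all large $t$. By Lemma \ref{lem:connect} with $B=A$, there is $n\ge1$ such that
\[
P\left(A\cap T^{-n}A\cap\left[\,|\log(T^{n})'-r|<2\epsilon\,\right]\right)>0.
\]
So $e^{r}\in R(T)$ for every real $r$. As $R(T)$ is closed, it equals $[0,\infty)$.
\end{proof}

\end{document}
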